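\documentclass[aps,pra,onecolumn,12pt,floatfix,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algpseudocode,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\Nbar}{\bar{\mathcal N}}
\newcommand{\Nred}{\mathcal N_{\mathrm{red}}}
\newcommand{\Lu}{\Lambda_{\mathrm{und}}}
\newcommand{\Ld}{\Lambda_{\mathrm{det}}}
\newcommand{\Copt}{C_{\mathrm{opt}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact Probabilistic Error Cancellation with Quantum Error Detection Codes at Linear Classical Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum error detection (QED) lowers the sampling cost of probabilistic error cancellation (PEC), but post-selection correlates the faults that PEC has to cancel. Scalable QED+PEC protocols therefore truncate the inverse channel at a fault order $K$. This takes up to $O(m^K)$ terms for $m$ fault mechanisms and leaves a bias. We remove the truncation. The post-selected channel has an exact signed Pauli--Lindblad generator, and a short random walk on the detectors samples its terms without listing them. The resulting feedback-free estimator has zero bias, needs preprocessing linear in the size of the fault model, and draws a number of faults per shot proportional to the mean number that occur. The only smallness condition is that each detector fires with probability below $39.6\%$, whatever the code and the circuit volume. Noisy syndrome extraction, logical rotations and check-preserving magic-state injection are covered. Relative to first-order QED+PEC, the extra term in the cost exponent decays exponentially with the fault distance. We also prove a converse: for firing probabilities up to $34\%$, inverting the post-selected channel is optimal among all exact feedback-free Pauli-insertion protocols. For the $200$-qubit Iceberg-code benchmark of Yuan, Zhao and Liu, our bounds show that the reported $4.4\%$ infidelity is removed at less than $1.29$ times the first-order sampling cost, within $0.2\%$ of the optimum for blockwise cancellation.
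\end{abstract}
\maketitle

\section{Introduction}

Quantum processors can measure stabilizers well before they can support large fault-tolerant computations. Two tools are available in this period. Probabilistic error cancellation (PEC) removes the bias caused by a known noise model, at a sampling cost exponential in the total error rate~\cite{temme,endo,berg}. Quantum error detection (QED) discards runs that violate a check~\cite{iceberg}. It pays about a quarter of the PEC exponent for each fault it catches, but some errors pass the checks.

It is natural to let the checks remove what they can and to cancel the remainder with PEC~\cite{cai,papic}. The difficulty is classical. Two faults that would each be rejected may be accepted together, and so may three, four or more. The accepted faults are thus correlated, and the product formula that makes ordinary PEC scalable~\cite{berg} is lost.

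Yuan, Zhao and Liu~\cite{yzl} addressed this by expanding the inverse of the post-selected channel to a fixed order $K$. For a Clifford block with ideal stabilizer measurements, $m$ fault mechanisms and total fault weight $W$, their table has $O(m^K)$ entries and leaves an error $O(W^{K+1})$. To guarantee bias $\delta$ over $M$ blocks by this estimate, $K$ must grow like $\log(M/\delta)/\log(1/W)$, and the table is no longer of polynomial size. Fischer, Javadi-Abhari, Martiel and Seif~\cite{fischer} later expanded the logarithm of the post-selected noise in spacetime. Their method reaches non-Clifford circuits and has been run on hardware, but it too stops at a chosen order.

Two questions remain. Can the post-selected channel of a large circuit be inverted exactly and efficiently? Is inverting it the best feedback-free use of the checks? We answer both positively under a condition on single detectors.

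The idea is to repair the samples of ordinary PEC. Ordinary PEC draws a fault and inserts it with a minus sign. If that fault would fire a detector, we try to complete it with further randomly drawn faults that flip the same detector, and continue until no detector fires. At low noise most attempts are abandoned at once, at no quantum cost. With the right continuation probabilities, the completed patterns reproduce the logarithm of the post-selected channel to all orders.

Our results are as follows. Here $\eps$ is the largest total rate of the faults that flip any one detector.

\begin{itemize}
\item \textbf{Zero bias at linear classical cost.} For $\eps<\pi/4$ we sample the exact inverse of the post-selected noise (Theorem~\ref{thm:exact}). There is no restriction on the total noise, the number of detectors, the check weights, or the number of detectors flipped by a fault. The circuit need not split into independent blocks.

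\item \textbf{A sampling-cost bound for every circuit size.} The cost exceeds that of cancelling only the individually undetectable faults by a factor of at most $\exp[(4\Ld/d)(4\eps/\pi)^{d-1}]$, where $\Ld$ is the total rate of detectable faults and $d$ is their fault distance (Theorem~\ref{thm:cost}). A variant is unbiased at every noise strength (Corollary~\ref{cor:any}).

\item \textbf{The optimal feedback-free cost.} For $\eps\le0.58$ we determine the least cost of any exact protocol that inserts Paulis and reweights shots by their syndromes (Theorem~\ref{thm:opt}). We then bound the distance of our sampler from this optimum (Corollary~\ref{cor:gap}).

\item \textbf{Benchmark bounds and robustness.} We evaluate these bounds for the benchmark of Ref.~\cite{yzl}. We also prove that errors in the assumed rates of detectable faults are suppressed by $(4\eps/\pi)^{d-1}$ (Corollary~\ref{cor:robust}).
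\end{itemize}

The closest earlier works are Refs.~\cite{yzl,fischer}. From Ref.~\cite{fischer} we take the use of a spacetime generator for post-selected noise and the treatment of gates that commute with the checks. Our generator is the full sum of their cumulant series. Other recent QED+PEC studies optimize the detection interval or the choice of checks~\cite{kumar,oleary}. Spacetime noise inversion~\cite{xie} is unbiased given a sampler of the errors and their total probability, which must be below one half, and it can be applied to independent segments~\cite{murota}. Together with rejection sampling, it could handle isolated low-noise blocks. Noisy extraction, however, couples successive rounds, and rejection sampling of a whole circuit takes time exponential in its noise. Syndrome-aware mitigation~\cite{salem} and its offline versions~\cite{shutman,shtanko} use decoded syndromes, a resource outside the class studied here.

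Our tools come from the Ising model. Lemma~\ref{lem:callen} is a group-algebra form of Callen's identity~\cite{callen}. Iterating it as a signed process, with the constant $\pi/4$, follows Holley and Stroock~\cite{holley}. The lower bound adapts the backbone expansion of spin correlations~\cite{aizenman}, and the normalization uses the Poisson estimator of an exponential~\cite{beskos}. We prove each statement in the form needed.

\section{Background}

\subsection{Probabilistic error cancellation}

A Pauli fault $g$ of probability $w<1/2$ obeys $g^2=1$ as a channel, so
\begin{equation}
(1-w)+wg=e^{\lambda(g-1)},\qquad \lambda=-\tfrac12\ln(1-2w).
\end{equation}
Independent faults $g_1,\ldots,g_m$ with rates $\lambda_1,\ldots,\lambda_m$ give
\begin{equation}
\cN=e^{L-\Lambda},\qquad L=\sum_i\lambda_ig_i,\qquad\Lambda=\sum_i\lambda_i .
\label{eq:noise}
\end{equation}
We repeatedly use the following fact. If $F_1,F_2,\ldots$ are independent copies of a bounded random element $F$ of a finite-dimensional commutative algebra, and $\nu$ is an independent Poisson variable of mean $\mu$, then
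\begin{equation}
\E\prod_{j=1}^{\nu}F_j=\sum_{\nu\ge0}e^{-\mu}\frac{(\mu\,\E F)^\nu}{\nu!}=e^{\mu(\E F-1)} .
\label{eq:poisson}
\end{equation}
Take $\mu=\Lambda$ and let $F=-g_i$ with probability $\lambda_i/\Lambda$. The mean is then $e^{-2\Lambda}\cN^{-1}$. This is ordinary PEC~\cite{berg}, with weight $\pm e^{2\Lambda}$. By the \emph{sampling cost} of a protocol we mean the second moment of its weight per attempted shot. Here it is $e^{4\Lambda}$.

\subsection{Quantum error detection}

A \emph{detector} is a parity of measurement records that is zero in the absence of faults~\cite{stim,delfosse}. Examples are a flag outcome and the change of a stabilizer value between two rounds. The \emph{syndrome} is the vector of detector values, and QED accepts a run when the syndrome is zero. We write $p_s$ for the probability of syndrome $s$, so that $p_0$ is the acceptance probability.

\section{The Exact QED+PEC Protocol}

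\subsection{Noise model}
\label{sec:model}

A \emph{pattern} $x$ assigns a Pauli operator to each spacetime location of a circuit. A flip of a measurement record counts as an $X$ on that record. Up to phases, patterns form an abelian group. Let $\cC_x$ be the channel of the noiseless circuit with $x$ inserted, with all records included in its output. The ideal circuit is $\cC_1$. We assume:

\begin{itemize}
\item[(A1)] There is a homomorphism $\sigma$ from patterns to $\mathbb F_2^r$ such that, on every valid input, $\cC_x$ has syndrome $\sigma(x)$ with certainty.
\item[(A2)] The noise consists of independent faults $g_i$, each a pattern, with known rates $\lambda_i$. It does not depend on the records or on the Paulis we insert.
\end{itemize}

Assumption (A1) holds whenever each detector $a$ has Pauli operators $S_{a,0},\ldots,S_{a,D}$, one between each pair of circuit steps, with three properties. Valid inputs are stabilized by $S_{a,0}$. Every Kraus operator $E$ of step $l$ satisfies $ES_{a,l-1}=S_{a,l}E$. Finally, $S_{a,D}$ is the record parity that defines $a$. Indeed, the state after step $l$ is then an eigenstate of $S_{a,l}$, and each inserted Pauli that anticommutes with $S_{a,l}$ flips the eigenvalue.

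This criterion covers Clifford circuits with explicit syndrome extraction~\cite{delfosse}. It also allows any operation that commutes with the current operators $S_{a,l}$, even one controlled by earlier records. Logical rotations $e^{-i\vartheta\bar P}$ are therefore included. So is $T$-state injection, left open in Ref.~\cite{yzl}, provided its correction is applied as $e^{-i\vartheta\bar Z}$ with a record-dependent angle $\vartheta\in\{0,\pi/4\}$ and the noise does not depend on the angle. A fault may become non-Pauli at the output of such a gadget. This is harmless because we cancel faults at the locations where they occur.

Some patterns have no effect. Fix a subgroup $\mathcal T$ such that $\cC_{xt}=\cC_x$ for all $x$ and all $t\in\mathcal T$, and let $G$ be the group of patterns modulo $\mathcal T$. The choice $\mathcal T=\{1\}$ is always allowed. We delete faults equal to $1$ in $G$. Let $\Lu$ be the total rate of the \emph{undetectable} faults, those with $\sigma(g_i)=0$, and let $\Ld=\Lambda-\Lu$. For each detector define
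\begin{equation}
L_a=\sum_{i:\,\sigma_a(g_i)=1}\lambda_ig_i,\qquad
\eps_a=\sum_{i:\,\sigma_a(g_i)=1}\lambda_i,\qquad \eps=\max_a\eps_a .
\end{equation}
We assume $\eps>0$, since otherwise ordinary PEC applies. Detector $a$ fires with probability $(1-e^{-2\eps_a})/2$, so $\eps$ can be read from syndrome statistics. Firing probabilities up to $39.6\%$ give $\eps<\pi/4$, and those up to $34\%$ give $\eps<0.58$.

The setting of Ref.~\cite{yzl}, which we call the \emph{block setting}, consists of logical Clifford blocks separated by ideal stabilizer measurements. There we let $\mathcal T$ contain the patterns whose part in each block propagates to a stabilizer at the end of that block. Each detector compares a stabilizer outcome with the value implied by the previous round. Then $G$ is a direct product over blocks, and a fault flips only detectors of its own block. If every $w_i\le0.05$, then $\lambda_i\le w_i/0.9$, and the condition $W<0.5$ imposed in the simulations of Ref.~\cite{yzl} gives $\eps<0.56$. All our theorems apply throughout that regime.

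\subsection{Protocol overview}

Write $\tan y=\sum_{j\text{ odd}}c_jy^j$. All $c_j$ are positive, and
\begin{equation}
\tanh y=\sum_{j\text{ odd}}(-1)^{(j-1)/2}c_jy^j,\qquad |y|<\pi/2 .
\label{eq:tanh}
\end{equation}
Algorithm~1 uses these coefficients as step probabilities. Its rule for choosing a detector may depend on the path so far, but not on $u$ or on the rates. Each inserted pattern is drawn before its shot begins, so no feedback is added to the circuit.

\medskip
\begingroup\small
\noindent\textbf{Algorithm 1.} Exact Feedback-Free QED+PEC
\begin{algorithmic}[1]
\Require faults $(g_i,\lambda_i,\sigma(g_i))$ with $\eps<\pi/4$; observable $O$; number of shots $N$
\Function{Walk}{$x,u$}
 \State $\chi\gets+1$
 \While{$\sigma(x)\ne0$}
  \State Choose a detector $a$ with $\sigma_a(x)=1$
  \State With probability $1-\tan(u\eps_a)$, \Return \textit{dead}
  \State Draw an odd $j$ with probability $c_j(u\eps_a)^j/\tan(u\eps_a)$
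  \State Draw $j$ faults that flip $a$, independently, with probabilities $\lambda_i/\eps_a$
  \State Multiply $x$ by these faults; \quad $\chi\gets(-1)^{(j-1)/2}\chi$
 \EndWhile
 \State \Return $(x,\chi)$ \Comment{the walk \emph{survives}}
\EndFunction
\Function{Trial}{}
 \State Draw $i$ with probability $\lambda_i/\Lambda$ and $u$ uniformly in $[0,1]$; \Return \Call{Walk}{$g_i,u$}
\EndFunction
\Statex \textit{// Phase 1: normalization (classical)}
\State $\hat\Gamma\gets e^{\Lambda}$
\For{each survivor $(X,\chi)$ among $\mathrm{Poisson}(N\Lambda)$ trials}
 \State Multiply $\hat\Gamma$ by $1-1/N$ if $(X,\chi)=(1,+1)$, and by $1+1/N$ otherwise
\EndFor
\Statex \textit{// Phase 2: quantum execution}
\For{$t=1$ \textbf{to} $N$}
 \State $h\gets1$; \quad $\zeta\gets+1$
 \For{each survivor $(X,\chi)$ with $X\ne1$ among $\mathrm{Poisson}(\Lambda)$ new trials}
  \State $h\gets hX$; \quad $\zeta\gets-\chi\zeta$
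 \EndFor
 \State Run the noisy circuit with $h$ inserted and measure $O$, obtaining $o$
 \State $Y_t\gets\zeta o$ if the syndrome is zero, and $Y_t\gets0$ otherwise
\EndFor
\State \Return $\hat o=\hat\Gamma\,N^{-1}\sum_tY_t$
\end{algorithmic}
\endgroup

\subsubsection{Error detection step}

We calculate in the commutative algebra $\mathbb R[G]$ of formal sums $f=\sum_xf(x)x$. Its norm $\|f\|=\sum_x|f(x)|$ is submultiplicative. The \emph{mass} $\langle f\rangle=\sum_xf(x)$ is multiplicative and obeys $|\langle f\rangle|\le\|f\|$. We set $\cC_f=\sum_xf(x)\cC_x$, so that $\|\cC_f\|_\diamond\le\|f\|$.

Let $\Pi$ delete all terms of nonzero syndrome. Then $\Pi(xf)=x\,\Pi f$ whenever $\sigma(x)=0$. By (A1) and (A2), the unnormalized accepted evolution with $h$ inserted is $\cC_{\Pi(h\cN)}$, where $\cN$ is given by Eq.~\eqref{eq:noise}. The accepted noise and its normalized form are
\begin{equation}
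\Nbar=\Pi\cN,\qquad p_0=\langle\Nbar\rangle,\qquad\Nred=\Nbar/p_0 .
\end{equation}

\subsubsection{PEC step: the all-order generator}

Let $(X,\chi)$ be the output of $\textsc{Walk}(x,u)$, and define
\begin{equation}
R_u(x)=\E[\chi X\,\mathbf 1_{\text{survives}}]\in\mathbb R[G].
\end{equation}
Clearly $\|R_u(x)\|\le1$. The next two lemmas, for $\eps<\pi/4$ and $u\in[0,1]$, identify this mean.

\begin{lemma}[One-detector identity]
\label{lem:callen}
If $\sigma_a(x)=1$, then $\Pi(xe^{uL})=\Pi\big(x\tanh(uL_a)\,e^{uL}\big)$.
\end{lemma}

\begin{proof}
The series \eqref{eq:tanh} converges at $uL_a$ because $\|uL_a\|\le\eps<\pi/2$. Write
\[
e^{uL}=[\cosh(uL_a)+\sinh(uL_a)]F,\qquad F=e^{u(L-L_a)} .
\]
The terms of $F$ and $\cosh(uL_a)$ have $\sigma_a=0$. Those of $x$, $\sinh(uL_a)$ and $\tanh(uL_a)$ have $\sigma_a=1$. Since $\Pi$ deletes terms with $\sigma_a=1$, the left side equals $\Pi(x\sinh(uL_a)F)$ and the right side equals $\Pi(x\tanh(uL_a)\cosh(uL_a)F)$. These agree.
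\end{proof}

\begin{lemma}[Completion]
\label{lem:walk}
For every $x\in G$, $\ \Pi(xe^{uL})=R_u(x)\,\Pi e^{uL}$. Moreover, $R_u(x)$ is continuous in $u$.
\end{lemma}

\begin{proof}
Let $(x_l,\chi_l)$ be the state after $l$ steps, held fixed once the walk has survived. Put $V_l=\chi_l\Pi(x_le^{uL})$, and $V_l=0$ if the walk has died. A step at detector $a$ appends a given sequence $i_1,\ldots,i_j$ of faults flipping $a$ with probability
\begin{equation}
c_j\,u^j\lambda_{i_1}\cdots\lambda_{i_j}.
\label{eq:step}
\end{equation}
By Eq.~\eqref{eq:tanh}, the step multiplies $\chi_lx_l$ by $\tanh(uL_a)$ on average, with death counted as zero. Lemma~\ref{lem:callen} therefore gives $\E V_{l+1}=\E V_l$.

The walk is still running after $l$ steps with probability at most $(\tan\eps)^l$, which tends to zero. Also $\|V_l\|\le e^{\Lambda}$. Hence
\[
\Pi(xe^{uL})=\lim_{l\to\infty}\E V_l=\E\big[\chi\,\Pi(Xe^{uL})\,\mathbf 1_{\text{survives}}\big]=R_u(x)\,\Pi e^{uL},
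\]
where the last step uses $\sigma(X)=0$. The walks that survive within $l$ steps contribute a power series in $u$ that converges absolutely on $[0,1]$. The others contribute at most $(\tan\eps)^l$ in norm. Thus $R_u(x)$ is a uniform limit of continuous functions.
\end{proof}

Averaging over the starting fault and over $u$ defines
\begin{equation}
Q=\sum_i\lambda_i\int_0^1R_u(g_i)\,du=\Lambda\,\E_{\textsc{Trial}}[\chi X\,\mathbf 1_{\text{survives}}].
\label{eq:Q}
\end{equation}
We sort the surviving trials into four classes, with rates
\begin{equation}
\begin{split}
\ell_\pm&=\Lambda\Pr[\text{survives},\ X\ne1,\ \chi=\pm1],\\
\tau_\pm&=\Lambda\Pr[\text{survives},\ X=1,\ \chi=\pm1].
\end{split}
\end{equation}
The algorithm never has to compute these numbers.

\subsection{Exactness of the estimator}

\begin{theorem}[Exact QED+PEC]
\label{thm:exact}
Assume (A1), (A2) and $\eps<\pi/4$. Then
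\begin{equation}
\Nbar=e^{Q-\Lambda},\qquad \Nred=e^{Q-\langle Q\rangle}.
\label{eq:generator}
\end{equation}
For every valid input $\rho$, every observable with $\|O\|_\infty\le1$ and every $N\ge1$, Algorithm~1 satisfies
\begin{equation}
\E\hat o=\Tr[O\,\cC_1(\rho)],\qquad
\Var\hat o\le e^{\Lambda/N}\Big(1+\frac CN\Big)-1,\qquad
C:=\frac{e^{4\ell_+}}{p_0}.
\label{eq:main}
\end{equation}
\end{theorem}

For large $N$ the variance bound is $(C+\Lambda)/N$ to leading order. The term $C$ is the sampling cost, and the term $\Lambda$ comes from the classical normalization.

\begin{proof}
\emph{Generator.} Put $Z(u)=\Pi e^{uL}$. By Lemma~\ref{lem:walk},
\[
Z'(u)=\sum_i\lambda_i\Pi(g_ie^{uL})=\Big(\sum_i\lambda_iR_u(g_i)\Big)Z(u),\qquad Z(0)=1 .
\]
The algebra is commutative and the coefficient is continuous, so $Z(1)=e^Q$. Thus $\Nbar=e^{Q-\Lambda}$. Taking masses gives
\begin{equation}
\ln p_0=\langle Q\rangle-\Lambda=\tau_+-\tau_-+\ell_+-\ell_--\Lambda ,
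\label{eq:p0}
\end{equation}
which completes Eq.~\eqref{eq:generator}.

\emph{One shot.} Let $\tilde Q=Q-(\tau_+-\tau_-)$ be $Q$ without its identity term. In Phase~2, a survivor with $X\ne1$ multiplies $\zeta h$ by $-\chi X$, and any other trial multiplies it by $1$. Equation~\eqref{eq:poisson} gives $\E[\zeta h]=e^{-\tilde Q-\ell_+-\ell_-}$. Since $\sigma(h)=0$,
\begin{equation}
\E[\zeta\,\Pi(h\cN)]=\E[\zeta h]\,\Nbar=\frac1\Gamma,\qquad
\Gamma:=e^{\Lambda-\tau_++\tau_-+\ell_++\ell_-}=\frac{e^{2\ell_+}}{p_0}.
\label{eq:Gamma}
\end{equation}
Hence $\Gamma\,\E Y_t=o_*:=\Tr[O\cC_1(\rho)]$. A shot is accepted with probability $p_0$ for every $h$ drawn, so $\Gamma^2\E Y_t^2\le\Gamma^2p_0=C$.

\emph{Normalization.} Each trial of Phase~1 contributes a factor $1+\eta/N$, where $\eta\in\{-1,0,1\}$ and $\Lambda\E\eta=-\tau_++\tau_-+\ell_++\ell_-$. Equation~\eqref{eq:poisson} gives
\[
\E\hat\Gamma=\Gamma,\qquad \E\hat\Gamma^2=\Gamma^2e^{\Lambda\E\eta^2/N}\le\Gamma^2e^{\Lambda/N}.
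\]
The two phases are independent, so $\E\hat o=o_*$ and $\E\hat o^2\le e^{\Lambda/N}(o_*^2+C/N)$. Subtracting $o_*^2$ and using $o_*^2\le1$ proves the variance bound.
\end{proof}

Only $\ell_+$ appears in the PEC factor. This agrees with the observation that negative generator rates are inverted at no sampling cost~\cite{seif,fischer}.

\subsection{Sampling cost}

We compare $C$ with
\begin{equation}
C_1=e^{4\Lu}/p_0,
\end{equation}
the cost of the biased first-order protocol that cancels only the undetectable faults~\cite{fischer,oleary}. It equals the $K=1$ cost of Ref.~\cite{yzl} up to terms of second order in each block. Let $d\ge2$ be the least number of detectable faults whose product has zero syndrome and differs from $1$ in $G$, with $d=\infty$ if there is no such product. Let
\begin{equation}
\Delta=\ell_++\ell_--\Lu
\end{equation}
be the rate of survivors with $X\ne1$ that start from a detectable fault.

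\begin{lemma}[Size of a survivor]
\label{lem:tail}
For $\eps<\pi/4$, the probability that $\textsc{Walk}(x,u)$ survives after appending at least $J$ faults is at most $(4u\eps/\pi)^J$.
\end{lemma}

\begin{proof}
The case $u=0$ is immediate. Otherwise put $z=\pi/(4u\eps)>1$. The walk with parameter $zu$ is well defined, because $\tan(zu\eps_a)\le1$. By Eq.~\eqref{eq:step}, a surviving path that appends $J'$ faults is exactly $z^{J'}$ times as likely at parameter $zu$ as at $u$. Its probabilities at $zu$, summed over paths, are at most one. The paths with $J'\ge J$ therefore have total probability at most $z^{-J}$ at parameter $u$.
\end{proof}

\begin{theorem}[Cost of exactness]
\label{thm:cost}
Under the assumptions of Theorem~\ref{thm:exact}, put $\kappa(\eps)=\eps^{-1}\ln\sec\eps$. Then
\begin{equation}
C\le C_1e^{4\Delta},\qquad
\Delta\le\Ld\,\min\Big\{\kappa(\eps),\ \frac1d\Big(\frac{4\eps}{\pi}\Big)^{d-1}\Big\},
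\label{eq:cost1}
\end{equation}
and
\begin{equation}
\ln C\le4\Lu+[1+3\kappa(\eps)]\Ld .
\label{eq:cost2}
\end{equation}
Here $\kappa(\eps)=\eps/2+O(\eps^3)$ is increasing, and $\kappa(\pi/4)<0.442$.
\end{theorem}

\begin{proof}
The first inequality follows from $\ell_+\le\Lu+\Delta$. A walk from a detectable fault passes its first step with probability at most $\tan(u\eps)$. All such survivors, with $X=1$ or not, therefore have total rate at most $\Ld\int_0^1\tan(u\eps)\,du=\Ld\kappa(\eps)$.

The walk appends only detectable faults. A survivor counted in $\Delta$ has thus appended at least $d-1$ of them. Integrating Lemma~\ref{lem:tail} over $u$ gives the second bound on $\Delta$. Finally, Eq.~\eqref{eq:p0} gives
\[
\ln C=\Lambda-\tau_++\tau_-+3\ell_++\ell_-\le\Lambda+3(\ell_++\ell_-+\tau_-)\le\Lambda+3\Lu+3\kappa(\eps)\Ld .\qedhere
\]
\end{proof}

A path that appends $J$ faults contributes a monomial of degree $J+1$ in the rates to $Q$. Lemma~\ref{lem:tail} therefore also proves that the cumulant series of Ref.~\cite{fischer} converges for $\eps<\pi/4$ at every circuit size. For $K\ge1$, the terms of $Q$ beyond order $K$ have total norm at most $\Ld(4\eps/\pi)^K/(K+1)$.

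When a detector is too noisy, part of each rate can be handed to ordinary PEC.

\begin{corollary}[Arbitrary noise strength]
\label{cor:any}
Assume only (A1) and (A2), and put $\theta=\min\{1,1/(2\eps)\}$. There is an unbiased feedback-free protocol with sampling cost at most $\exp(4\Lambda-2.2\,\theta\Ld)$.
\end{corollary}

\begin{proof}
Write $\cN=\cN'\cN''$, with rates $\theta\lambda_i$ and $(1-\theta)\lambda_i$. Run Algorithm~1 for $\cN'$. In each shot, also insert an independent ordinary PEC sample of $(\cN'')^{-1}$ with its weight, and accept when the observed syndrome is zero. The weighted mean of the accepted pattern is $(\Pi\cN')^{-1}\Pi[(\cN'')^{-1}\cN]=1$.

Given all other random choices, acceptance requires $\cN'$ to produce one particular syndrome $s$. By Fourier inversion, this has probability
\[
p_s'=2^{-r}\sum_{v\in\mathbb F_2^r}(-1)^{v\cdot s}\exp\Big(-2\theta\sum_{i:\,v\cdot\sigma(g_i)=1}\lambda_i\Big)\le p_0'.
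\]
The cost is thus at most $e^{4(1-\theta)\Lambda}$ times the cost for $\cN'$. By Eq.~\eqref{eq:cost2}, its logarithm is at most $4\Lambda-3\theta[1-\kappa(1/2)]\Ld$, and $\kappa(1/2)<0.262$.
\end{proof}

\subsection{Classical complexity}

We count real-arithmetic operations and random draws. The input lists the faults, each of bounded weight, with their rates and syndromes. Let $k$ be the largest number of detectors flipped by one fault.

\begin{itemize}
\item \textbf{Preprocessing.} We build one alias table~\cite{walker} for the distribution $\lambda_i/\Lambda$ and one for each detector. This takes $O(mk)$ operations and allows a fault to be drawn in constant time.

\item \textbf{One trial.} Step $l+1$ is attempted with probability at most $(\tan\eps)^l$. An attempted step appends on average at most $\sum_jjc_j\eps^j=\eps\sec^2\eps$ faults. The expected number appended is therefore at most
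\[
\frac{\eps\sec^2\eps}{1-\tan\eps},
\]
which is below $2.5$ for $\eps\le0.58$. Each fault updates the list of fired detectors in $O(k)$ operations. The $c_j$ can be generated on demand from $\tan'=1+\tan^2$, at constant expected cost because $j$ has a geometric tail.

\item \textbf{The test $X=1$.} For $\mathcal T=\{1\}$ this costs $O(1)$ per fault. In the block setting on $n$ qubits it costs $O(n)$ per fault, once the logical action of each fault has been stored.

\item \textbf{One shot.} The two phases together use $2\Lambda$ trials per shot on average.
\end{itemize}

For $\eps$ bounded away from $\pi/4$, the expected classical work per shot is thus $O(1+k\Lambda)$, or $O(1+n\Lambda)$ in the block setting. Apart from these factors it does not depend on $m$, and it does not depend on the target accuracy. The same bounds hold for Corollary~\ref{cor:any}.

\section{Optimality among Feedback-Free Protocols}

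A protocol could also insert patterns of nonzero syndrome, or give weight to rejected shots. We now show that neither helps.

A \emph{feedback-free Pauli-insertion protocol} draws a pattern $h$ and a function $v:\mathbb F_2^r\to\mathbb R$ from any joint distribution, independently of the noise $e\sim\cN$. It inserts $h$ and multiplies the outcome by $v(s)$, where $s=\sigma(he)$ is the observed syndrome. Its cost is $\E[v(s)^2]$. We call it \emph{exact} if
\begin{equation}
\E[v(\sigma(he))\,he]=1\quad\text{in }\mathbb R[G].
\label{eq:exactdef}
\end{equation}
This says that it cancels the noise without using any property of the circuit beyond $G$ and $\sigma$. Ordinary PEC is exact, with or without post-selection and with any importance sampling. So is Algorithm~1.

\begin{theorem}[Optimal cost]
\label{thm:opt}
Assume (A1), (A2) and $\eps\le0.58$. The least cost of an exact feedback-free Pauli-insertion protocol is
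\begin{equation}
\Copt=\|\Nred^{-1}\|^2/p_0 .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exact}, $f=\Nbar^{-1}$ exists and is supported on patterns of zero syndrome. Draw $h$ with probability $|f(h)|/\|f\|$. Give accepted shots the weight $\|f\|\operatorname{sgn}f(h)$ and rejected shots the weight zero. This protocol is exact and costs $\|f\|^2p_0=\Copt$.

Conversely, apply $\Pi$ to Eq.~\eqref{eq:exactdef} and use Lemma~\ref{lem:walk}:
\[
1=\E[v(0)\,\Pi(h\cN)]=\E[v(0)R_1(h)]\,\Nbar .
\]
So $\Nbar^{-1}=\E[v(0)R_1(h)]$. Lemma~\ref{lem:backbone} of the Appendix states that $\|R_1(h)\|^2\le p_{\sigma(h)}/p_0$. With the triangle and Jensen inequalities,
\[
p_0\|\Nbar^{-1}\|^2\le p_0\,\E\big[v(0)^2\|R_1(h)\|^2\big]\le\E\big[v(0)^2p_{\sigma(h)}\big].
\]
Given $h$, the observed syndrome is zero with probability $p_{\sigma(h)}$. The right side is therefore $\E[v(s)^2\mathbf 1_{s=0}]$, which is at most the cost. The left side is $\Copt$.
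\end{proof}

The optimal protocol in this proof needs the collected coefficients of $\Nbar^{-1}$, of which there can be exponentially many. Algorithm~1 does not collect terms. The next corollary bounds the resulting loss. Let $\cN_{\mathrm{und}}$ be the channel of the undetectable faults alone.

\begin{corollary}[Distance from the optimum]
\label{cor:gap}
Under the assumptions of Theorem~\ref{thm:opt},
\begin{equation}
\frac C{\Copt}\le e^{4\Delta}\left(\frac{e^{2\Lu}}{\|\cN_{\mathrm{und}}^{-1}\|}\right)^2 .
\label{eq:gap1}
\end{equation}
The last factor equals one if the undetectable faults are absent or are independent generators in $G$. In the block setting, let $\ell_{\pm,b}$ be the rates for block $b$, and suppose $\ell_{+,b}+\ell_{-,b}\le1$. Then
\begin{equation}
\ln\frac C{\Copt}\le\Ld\Big(\frac{4\eps}\pi\Big)^3+3\sum_b(\ell_{+,b}+\ell_{-,b})^2 .
\label{eq:gap2}
\end{equation}
\end{corollary}

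\begin{proof}
Undetectable faults factor out of $\Pi$, so $\Nred=\cN_{\mathrm{und}}P$ for a probability distribution $P$. Hence $\|\cN_{\mathrm{und}}^{-1}\|=\|P\Nred^{-1}\|\le\|\Nred^{-1}\|$, and Eq.~\eqref{eq:cost1} gives Eq.~\eqref{eq:gap1}. For independent generators, no two terms of $\prod_ie^{\lambda_i}(\cosh\lambda_i-g_i\sinh\lambda_i)$ coincide, so its norm is $e^{2\Lu}$.

In the block setting both costs are products over blocks, so consider one block. There $\Nred^{-1}=e^{\ell_+-\ell_-}e^{-\tilde Q}$. The norm $q=\|\tilde Q\|$ satisfies $\ell_+-\ell_-\le q\le\ell_++\ell_-\le1$. As $\tilde Q$ has no identity term,
\[
\|e^{-\tilde Q}\|\ge\|1-\tilde Q\|-(e^q-1-q)\ge1+q-q^2\ge e^{q-3q^2/2}.
\]
The last step uses $\ln(1+y)\ge y-y^2/2$ with $y=q-q^2\in[0,q]$. The block therefore contributes at most $4\ell_-+3(\ell_++\ell_-)^2$ to $\ln(C/\Copt)$. A negative sign requires at least three appended faults, so Lemma~\ref{lem:tail} gives $4\sum_b\ell_{-,b}\le\Ld(4\eps/\pi)^3$.
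\end{proof}

\section{Applications}

\subsection{Sampling cost for the Iceberg-code benchmark}

The largest benchmark of Ref.~\cite{yzl} prepares a logical GHZ state in the $[[200,198,2]]$ code with $197$ logical CNOTs. Ideal checks follow every $T$ logical gates. A logical CNOT has two layers, each with two physical CNOTs and $196$ idle qubits. Every one-qubit fault has probability $10^{-4}/3$, and every two-qubit fault has probability $10^{-3}/15$. The rates $\lambda_i$ exceed these probabilities by a relative amount below $10^{-4}$, which is absorbed in the rounding of our final bounds.

At every location the two propagated stabilizers restrict to independent Paulis. An idle qubit thus has one fault of each nonzero syndrome. A CNOT has four faults of each nonzero syndrome and three undetectable faults. Per logical gate, the undetectable rate is $8\times10^{-4}$ and the detectable rate is $0.0424$. The latter is shared equally by three syndromes, two of which flip any given detector. Hence
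\[
\Ld<8.354,\qquad\eps<0.02827\,T .
\]

A walk from a detectable fault survives after appending exactly one fault only if that fault has the same syndrome. This has probability $u\eps_a/2$. Bounding all longer walks by Lemma~\ref{lem:tail} gives
\begin{equation}
\Delta\le\Ld\Big[\frac\eps4+\frac13\Big(\frac{4\eps}\pi\Big)^2\Big],
\label{eq:iceberg}
\end{equation}
both for the whole circuit and for each block. Table~\ref{tab:iceberg} evaluates Eqs.~\eqref{eq:cost1}, \eqref{eq:gap2} and \eqref{eq:iceberg}. At $T=1$, the saving of three to four orders of magnitude over unencoded PEC reported in Ref.~\cite{yzl} is kept up to a small constant, and it now compares two unbiased estimators.

\begin{table}[htbp]
\centering
\caption{The $n=200$ benchmark. The first-order infidelities are quoted from Table~I of Ref.~\cite{yzl}. The other columns follow from our theorems; no simulation was performed.}
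\label{tab:iceberg}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
$T$ & First-order $1-\mathcal F$ & Our bias & $\Delta$ & $C/C_1$ & $C/\Copt$\\
\midrule
1 & $0.0442$ & $0$ & $<0.063$ & $<1.29$ & $<1.002$\\
5 & $0.234$ & $0$ & $<0.386$ & $<4.7$ & $<1.08$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Robustness to characterization uncertainty}

If the assumed rates are inaccurate, one should normalize by the data. Let $\hat o_{\mathrm{sn}}$ be the sum of $\zeta o$ over accepted shots, divided by the sum of $\zeta$ over the same shots.

\begin{corollary}[Rate errors]
\label{cor:robust}
Suppose the algorithm uses rates $\lambda_i$ while the true rates are $\lambda_i+\delta_i$. Let $\eps<\pi/4$ bound the detector rates of both models, and let $\|O\|_\infty\le1$. As $N\to\infty$, $\hat o_{\mathrm{sn}}$ converges almost surely to a value within $e^{2\beta}-1$ of $\Tr[O\cC_1(\rho)]$, where
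\begin{equation}
\beta=\sum_{i\ \mathrm{undetectable}}|\delta_i|+\Big(\frac{4\eps}\pi\Big)^{d-1}\sum_{i\ \mathrm{detectable}}|\delta_i| .
\end{equation}
\end{corollary}

\begin{proof}
Let $\Nred^{\mathrm{true}}$ be the true normalized accepted noise. By Eq.~\eqref{eq:Gamma} and the law of large numbers, the limit is $\Tr[O\cC_f(\rho)]$ with $f=\Nred^{-1}\Nred^{\mathrm{true}}$. Let $R^{(y)}$ denote $R_1$ at the rates $\lambda_i+y\delta_i$, whose detector rates are at most $\eps$ for $y\in[0,1]$. Differentiating in $y$ as in the proof of Theorem~\ref{thm:exact} gives $f=e^H$, where
\[
H=\sum_i\delta_i\int_0^1\big[R^{(y)}(g_i)-\langle R^{(y)}(g_i)\rangle\big]dy .
\]
The integrand is $\E[\chi(X-1)\mathbf 1_{\text{survives}}]$. Its norm is at most twice the probability of surviving with $X\ne1$. For a detectable fault, Lemma~\ref{lem:tail} bounds that probability by $(4\eps/\pi)^{d-1}$. Hence $\|H\|\le2\beta$ and $\|f-1\|\le e^{2\beta}-1$.
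\end{proof}

This holds for rate errors of any sign pattern, including a common drift of all rates.

\section{Physical Intuition}

Attach a spin $z_a=\pm1$ to each detector. Averaging over the spins enforces a zero syndrome:
\begin{equation}
\Pi e^{L}=2^{-r}\sum_{z}\exp\Big(\sum_i\lambda_ig_i\prod_az_a^{\sigma_a(g_i)}\Big).
\end{equation}
The accepted noise is thus the partition function of an Ising model whose couplings are Pauli channels. The generator $Q$ is its logarithm, and $R_u(x)$ is a correlation function at inverse temperature $u$. The condition $\eps<\pi/4$ limits the total coupling felt by one spin. It is a high-temperature condition, which explains why the circuit volume does not enter.

If there is a single detector and every fault flips it, then $\Pi e^L=\cosh L$. Every walk ends after one step, and
\[
Q=\int_0^1L\tanh(uL)\,du=\ln\cosh L=\tfrac12L^2-\tfrac1{12}L^4+\cdots .
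\]
A truncated table lists all terms up to some order. The walk draws each term with a probability proportional to its size, so high orders are present but rarely take any time.

The Zeno picture of Ref.~\cite{yzl} also has a simple reading here. More frequent ideal checks spread the same noise over more detectors, so $\eps$ falls in proportion to the detection interval $T$. By Theorem~\ref{thm:cost}, the part of the PEC exponent due to detectable faults is then $O(T^{d-1})$.

\section{Discussion and Outlook}

\subsection{Summary}

Post-selection does not force a choice between unbiasedness and classical efficiency. Below a constant firing probability per detector, the accepted noise has an exact generator that is about as cheap to sample as the physical one. Below a slightly smaller constant, its inverse is the optimal exact feedback-free use of Pauli insertions.

\subsection{Limitations}

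The quantum sampling cost remains exponential in the total noise. Since $\|\Nred^{-1}\|\ge1$, Theorem~\ref{thm:opt} shows that no protocol in its class avoids the factor $1/p_0$. Our method cancels the bias from noisy extraction, but it does not recover the loss of acceptance found for global Iceberg checks in Ref.~\cite{yzl}.

The lower bound is relative to the group $G$. In the block setting it concerns cancellation block by block, and a larger $\mathcal T$ can lower the optimum. It does not cover Pauli corrections chosen from the syndrome, even those applied in software, or methods tailored to one observable.

Assumptions (A1) and (A2) exclude leakage, untwirled coherent errors, record-dependent noise, and conditional gates that change how the checks propagate. We do not claim that the constants $\pi/4$ and $0.58$ are sharp.

\subsection{Outlook}

\paragraph{Nonzero syndromes.}
Lemma~\ref{lem:walk} expresses the noise at any syndrome in terms of the accepted noise. Inverting it as well would give an efficient form of fine-grained syndrome-aware mitigation~\cite{salem}. This requires inverting $R_1(h)$, which our argument does not do.

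\paragraph{Hardware tests.}
Algorithm~1 needs only the learned rates, fault syndromes and Pauli insertions already used in the experiment of Ref.~\cite{fischer}. It could be tested there by changing the classical sampler.

\appendix

\section{Proof of the bound used in Theorem~\ref{thm:opt}}

Put $t_i=\tanh\lambda_i$ and $\xi=\sec\eps$. For a set $A$ of fault labels, define
\[
B_A=\prod_{i\in A}(1+t_ig_i),\qquad Z_A=\Pi B_A ,
\]
and let $\eps_a(A)$ be the total rate of the faults in $A$ that flip $a$. We omit the subscript when $A$ contains all faults.

The element $B_A$ is a positive multiple of the noise generated by the faults in $A$. So $\langle Z_A\rangle>0$, and $Z_A$ is invertible by Theorem~\ref{thm:exact} applied to those faults. Put $R^A(x)=\Pi(xB_A)Z_A^{-1}$. By Lemma~\ref{lem:walk}, $\|R^A(x)\|\le1$ for every $x\in G$, and $R^A=R_1$ when $A$ contains all faults. Expanding the hyperbolic tangent in Lemma~\ref{lem:callen} term by term then gives
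\begin{equation}
\|R^A(x)\|\le\tan\eps_a(A)\qquad\text{whenever }\sigma_a(x)=1 .
\label{eq:RA}
\end{equation}

\subsection{Removing faults at one detector}

\begin{lemma}[Ratio bound]
\label{lem:ratio}
Let $\eps<\pi/4$ and $A\subseteq A'$. Suppose all faults in $A'\setminus A$ flip a common detector $a$. Then $\|Z_{A'}Z_A^{-1}\|\le\xi$ and $\|Z_AZ_{A'}^{-1}\|\le\xi$.
\end{lemma}

\begin{proof}
First add one fault $i\notin A$ that flips $a$. Then
\[
Z_{A\cup\{i\}}=Z_A\,[1+t_iR^A(g_i)].
\]
With $y=\eps_a(A)$, Eq.~\eqref{eq:RA} gives $\|t_iR^A(g_i)\|\le\tan\lambda_i\tan y<1$. The bracket and, by the geometric series, its inverse both have norm at most
\[
\frac1{1-\tan\lambda_i\tan y}=\frac{\cos\lambda_i\cos y}{\cos(y+\lambda_i)}\le\frac{\cos y}{\cos(y+\lambda_i)} .
\]
Now add the faults of $A'\setminus A$ one at a time. The bounds telescope to $\cos\eps_a(A)/\cos\eps_a(A')\le\xi$.
\end{proof}

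\subsection{Backbone expansion}

\begin{lemma}[Syndrome bound]
\label{lem:backbone}
If $\eps\le0.58$, then $\|R_1(h)\|^2\le p_{\sigma(h)}/p_0$ for every $h\in G$.
\end{lemma}

\begin{proof}
Put $s=\sigma(h)$. If $s=0$, both sides equal one. If no set of faults has syndrome $s$, both sides vanish. Otherwise write $t_I=\prod_{i\in I}t_i$ and $g_I=\prod_{i\in I}g_i$, so that
\[
\Pi(hB)=\sum_{I:\,\sigma(g_I)=s}t_I\,hg_I .
\]

\emph{Exploration.} To each $I$ in this sum we assign a sequence $\omega$. Start with $\omega$ empty, $s'=s$, and $A$ the set of all faults. While $s'\ne0$, do the following.
\begin{enumerate}
\item Let $a$ be the first detector with $s'_a=1$.
\item Let $i$ be the smallest label in $I\cap A$ that flips $a$, and append it to $\omega$.
\item Delete from $A$ every label $i'\le i$ that flips $a$, and add $\sigma(g_i)$ to $s'$.
\end{enumerate}
Each round removes exactly one element of $I$ from $A$, namely $i$. Hence $I\cap A$ always has syndrome $s'$, the label in step~2 exists, and the procedure ends.

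At every stage $s'$, $a$ and $A$ are determined by the current sequence $\omega$. Let $\Omega$ be the set of final sequences, and let $A_\omega$ be the final set belonging to $\omega$. If $I$ produces $\omega$, then $I=\omega\cup I'$ with $I'\subseteq A_\omega$ and $\sigma(g_{I'})=0$. Conversely, every set of this form produces $\omega$, since it contains none of the labels skipped along $\omega$. Summing over $I'$ and dividing by $Z$ gives
\begin{equation}
R_1(h)=\sum_{\omega\in\Omega}t_\omega\,hg_\omega\,Z_{A_\omega}Z^{-1}.
\label{eq:backbone}
\end{equation}

\emph{Norm and mass.} The set $A_\omega$ is reached by $|\omega|$ deletions of the kind treated in Lemma~\ref{lem:ratio}. So $Z_{A_\omega}Z^{-1}$ and its inverse both have norm at most $\xi^{|\omega|}$. The bound on the inverse implies $\langle Z_{A_\omega}\rangle/\langle Z\rangle\ge\xi^{-|\omega|}$. Also $\langle R_1(h)\rangle=\langle\Pi(hB)\rangle/\langle Z\rangle=p_s/p_0$. Taking the norm and the mass of Eq.~\eqref{eq:backbone} therefore gives
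\begin{equation}
\|R_1(h)\|\le\sum_{\omega\in\Omega}t_\omega\xi^{|\omega|},\qquad
\frac{p_s}{p_0}\ge\sum_{\omega\in\Omega}t_\omega\xi^{-|\omega|}.
\label{eq:twosided}
\end{equation}

\emph{Sum over sequences.} No sequence in $\Omega$ is a proper prefix of another, so they are the leaves of a finite tree. The children of a node correspond to distinct faults that flip one detector. Give the edge of fault $i$ the weight $t_i\xi^3$. The weights leaving a node sum to at most $\eps\sec^3\eps<1$, because $\eps\le0.58$ and $\cos^3(0.58)>0.585$. Induction on the depth of the tree gives
\[
\sum_{\omega\in\Omega}t_\omega\xi^{3|\omega|}\le1 .
\]
By Eq.~\eqref{eq:twosided} and the Cauchy--Schwarz inequality,
\[
\|R_1(h)\|^2\le\Big(\sum_\omega t_\omega\xi^{-|\omega|}\Big)\Big(\sum_\omega t_\omega\xi^{3|\omega|}\Big)\le\frac{p_s}{p_0}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{temme} K. Temme, S. Bravyi, and J. M. Gambetta, Error mitigation for short-depth quantum circuits, Phys. Rev. Lett. \textbf{119}, 180509 (2017).
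\bibitem{endo} S. Endo, S. C. Benjamin, and Y. Li, Practical quantum error mitigation for near-future applications, Phys. Rev. X \textbf{8}, 031027 (2018).
\bibitem{berg} E. van den Berg, Z. K. Minev, A. Kandala, and K. Temme, Probabilistic error cancellation with sparse Pauli--Lindblad models on noisy quantum processors, Nat. Phys. \textbf{19}, 1116 (2023).
\bibitem{iceberg} C. N. Self, M. Benedetti, and D. Amaro, Protecting expressive circuits with a quantum error detection code, Nat. Phys. \textbf{20}, 219 (2024).
\bibitem{cai} Z. Cai, Multi-exponential error extrapolation and combining error mitigation techniques for NISQ applications, npj Quantum Inf. \textbf{7}, 80 (2021).
\bibitem{papic} M. Papi\v{c} \emph{et al.}, Near-term fermionic simulation with subspace noise tailored quantum error mitigation, arXiv:2503.11785.
\bibitem{yzl} Y. Yuan, Y. Zhao, and D. E. Liu, Zeno-enhanced probabilistic error cancellation with quantum error detection codes, arXiv:2605.12149.
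\bibitem{fischer} L. E. Fischer, A. Javadi-Abhari, S. Martiel, and A. Seif, Spacetime mitigation of logical errors, arXiv:2609.13108.
\bibitem{kumar} R. S. Kumar, T. Tsunoda, S. H. Xue, D. Li, R. J. Schoelkopf, and Y. Ding, Co-designing error mitigation and error detection for logical qubits, arXiv:2604.19871.
\bibitem{oleary} T. O'Leary, D. J. Egger, and D. Jaksch, Optimizing symmetry informed probabilistic error cancellation, arXiv:2607.01072.
\bibitem{xie} H. Xie, N. Yoshioka, K. Tsubouchi, and Y. Li, Noise-agnostic unbiased quantum error mitigation for logical qubits, arXiv:2504.12864.
\bibitem{murota} K. Murota, S. Todo, and S. Endo, Error-mitigated Hamiltonian simulation: Complexity analysis and optimization for near-term and early-fault-tolerant quantum computers, arXiv:2603.11527.
\bibitem{salem} D. Aharonov \emph{et al.}, Syndrome aware mitigation of logical errors, arXiv:2512.23810.
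\bibitem{shutman} M. Shutman \emph{et al.}, Error mitigation from a single unmodified error-corrected circuit, arXiv:2610.06792.
\bibitem{shtanko} O. Shtanko, S. Roy, S. Kumar, and Z. K. Minev, Measure now, mitigate later: Virtual error cancellation for logical quantum circuits, arXiv:2610.12400.
\bibitem{callen} H. B. Callen, A note on Green functions and the Ising model, Phys. Lett. \textbf{4}, 161 (1963).
\bibitem{holley} R. A. Holley and D. W. Stroock, Applications of the stochastic Ising model to the Gibbs states, Commun. Math. Phys. \textbf{48}, 249 (1976); Dual processes and their application to infinite interacting systems, Adv. Math. \textbf{32}, 149 (1979).
\bibitem{aizenman} M. Aizenman, Geometric analysis of $\phi^4$ fields and Ising models, Commun. Math. Phys. \textbf{86}, 1 (1982).
\bibitem{beskos} A. Beskos, O. Papaspiliopoulos, G. O. Roberts, and P. Fearnhead, Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes, J. R. Stat. Soc. B \textbf{68}, 333 (2006).
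\bibitem{stim} C. Gidney, Stim: A fast stabilizer circuit simulator, Quantum \textbf{5}, 497 (2021).
\bibitem{delfosse} N. Delfosse and A. Paetznick, Spacetime codes of Clifford circuits, arXiv:2304.05943.
\bibitem{seif} A. Seif, M. Malekakhlagh, S. Majumder, and L. C. G. Govia, Single snapshot non-Markovianity of Pauli channels, arXiv:2602.13145.
\bibitem{walker} A. J. Walker, An efficient method for generating discrete random variables with general distributions, ACM Trans. Math. Softw. \textbf{3}, 253 (1977); M. D. Vose, A linear algorithm for generating random numbers with a given distribution, IEEE Trans. Softw. Eng. \textbf{17}, 972 (1991).
\end{thebibliography}

\end{document}
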